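# A short proof of first-order convergence of the Crank–Nicolson–Hermite scheme for the stochastic Gross–Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poncet proved that a Crank–Nicolson–Hermite scheme for the Gross–Pitaevskii equation with a white-noise harmonic potential converges in probability with every order $\alpha<1$. We give a short, self-contained proof. It compares the scheme directly with the exact solution, using one pathwise Taylor expansion and one energy identity. A reflection of the Brownian increment removes the hardest term of the original proof. The argument also gives order exactly one, uniformly in time, under a weaker step-size restriction.

## 1. The result

Let $d\le3$, $A=-\Delta+|x|^2$ and $B=|x|^2$. Let $W$ be a real $(\mathcal F_t)$-Brownian motion. On $[0,T]\times\mathbb R^d$ we consider
$$
i\,d\phi=F(\phi)\,dt+B\phi\circ dW,\qquad F(u)=Au+|u|^2u,\qquad \phi(0)=\phi_0. \tag{1}
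$$
Write $\langle u,v\rangle=\int u\bar v$, and let $\Sigma^j$ be the space with norm $\|u\|_j=\|A^{j/2}u\|_{L^2}$.

### The scheme

Let $V_K$ be the span of the tensor products of the first $K$ Hermite functions, and let $P$ be the orthogonal projection onto it. The operator $B$ is replaced by a self-adjoint operator $B_K$ with range in $V_K$, so that $B_K=PB_KP$. We assume that, for all integers $j,p\ge0$ and uniformly in $K$,

- **(H1)** $\|B_Ku\|_j\le C_j\|u\|_{j+2}$;
- **(H2)** $\|[A^j,B_K]u\|_0\le C_j\|u\|_{2j}$;
- **(H3)** $|\operatorname{Re}\langle[A^j,B_K]u,B_Ku\rangle|\le C_j\|u\|_j^2$;
- **(H4)** $\|(B-B_K)u\|_j\le C_{j,p}K^{-p/2}\|u\|_{j+p+2}$.

These conditions are contained in Assumptions 1 and 2 of [7], which are the hypotheses of the theorem there.

Fix an integer $k\ge1$, a number $C_0>0$, and a smooth $\theta\ge0$ on $\mathbb R_+$ that equals $1$ on $[0,1]$ and is supported in $[0,2]$. Put
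$$
g(u,v)=\tfrac14(|u|^2+|v|^2)(u+v),\qquad
g_L(u,v)=\theta(\|u\|_k^2/L)\,\theta(\|v\|_k^2/L)\,g(u,v).
$$
Nothing below changes if the cutoff uses an equivalent Hilbert norm.

With $h=T/N$, $t_n=nh$ and $\xi_n=W_{t_{n+1}}-W_{t_n}$, the scheme of [7] is $u_0=P\phi_0$ and
$$
u_{n+1}-u_n=-i(hA+\xi_nB_K)\frac{u_n+u_{n+1}}2-ihPg_L(u_n,u_{n+1}),\qquad u_{n+1}\in V_K, \tag{2}
$$
as long as $|\xi_0|,\dots,|\xi_n|<C_0$. Otherwise $u_{n+1}=u_n$.

**Theorem.** *Assume (H1)–(H4). Let $p\ge4$ be an integer, $s=k+p+4$, $\phi_0\in\Sigma^s$ and $K_0,K_1>0$. Let $K=K(h)$ and $L=L(h)$ satisfy*
$$
K_1h^{-2/p}\le K\le K_0h^{-1/2},\qquad L\le h^{-1/6},\qquad L\to\infty\ \text{ as }h\to0. \tag{3}
$$

1. *Equation (1) has a unique adapted solution with paths in $C([0,T];\Sigma^s)$.*
2. *If $C_0$ and $h$ are small enough, the scheme has a unique solution, and it is adapted.*
3. *For any fixed $C_0>0$, adapted solutions of the scheme satisfy*
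$$
\lim_{\lambda\to\infty}\ \limsup_{h\to0}\ \mathbb P\Big(\max_{n\le N}\|u_n-\phi(t_n)\|_k\ge\lambda h\Big)=0. \tag{4}
$$

### Previous work

Poncet [7, Theorem 1] takes $\phi_0\in\Sigma^{k+12}$, $K\asymp h^{-1/4}$ and $C_0$ small. For $C>0$ and $\alpha<1$, he shows that some choice of $L(h)$ gives
$$
\lim_{h\to0}\ \max_{n\le N}\ \mathbb P\big(\|u_n-\phi(t_n)\|_k\ge Ch^\alpha\big)=0.
$$
This follows from (4) with $p=8$, because $Ch^\alpha\ge\lambda h$ for small $h$.

I know of no other proof of his theorem. The first-order results for similar schemes in [1, 4, 5] concern white-noise dispersion or additive noise, and do not cover (1).

The proof in [7] uses three auxiliary processes, a separate stability theory with fourth moments, a ten-term splitting of the time error, and an eleven-term Itô formula for the space error. It obtains the regularity of $\phi$ from the Strichartz estimates of de Bouard and Fukuizumi [2] for the random propagator.

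### What is new

The present proof needs none of those ingredients and quotes no lemma of [7]. Stochastic integrals disappear after a gauge change, and the space and time errors are estimated together. The cubic term singled out in [7, Remark 3.1], which forces $K\lesssim h^{-1/4}$ there, is avoided by the exact identity in Lemma 1(c).

The statement also improves on [7]:

- The order is exactly one, with the maximum over $n$ inside the probability.
- The choice of $L(h)$ is explicit.
- $K$ may be of order $h^{-1/2}$, and then $\phi_0\in\Sigma^{k+8}$ suffices.
- The case $k=1$, $d\in\{2,3\}$ is proved. It is included in the statement of [7, Theorem 1], but the argument there uses $k>d/2$.

Several tools are borrowed. The energy identity, the resolvent bound and the $L^4$-based Gronwall argument appear in [7]. The gauge change is the Doss–Sussmann transformation, used for (1) in [2, 7]. Splitting a local error into a centred part and a smaller remainder is Milstein's principle [6]. Section 5 adapts the time-dependent lens transform of Carles [3].

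## 2. Preliminaries

Constants $C$ are deterministic and independent of $h,K,L,n$. We use three standard facts.

**Norms.** The norm $\|u\|_j$ is equivalent to $\sum_{|\alpha|+|\beta|\le j}\|x^\alpha\partial^\beta u\|_{L^2}$ and to $\|u\|_{H^j}+\||x|^ju\|_{L^2}$. Thus $B:\Sigma^{j+2}\to\Sigma^j$ is bounded, and $e^{iwB}$, $e^{iw\Delta}$ and the dilations are strongly continuous groups on $\Sigma^j$. Taylor's formula gives
$$
\Big\|e^{-iwB}u-\sum_{\nu<l}\frac{(-iwB)^\nu}{\nu!}u\Big\|_j\le C|w|^l\|u\|_{j+2l}\qquad(|w|\le2). \tag{5}
$$

**Hermite expansion.** For $j,l\ge0$,
$$
\|Pu\|_{j+l}\le CK^{l/2}\|u\|_j,\qquad \|(1-P)u\|_j\le K^{-l/2}\|u\|_{j+l}. \tag{6}
$$

**Products.** Moser's inequality gives
$$
\|uv\|_j\le C(\|u\|_{L^\infty}\|v\|_j+\|u\|_j\|v\|_{L^\infty}).
$$
Hence $\Sigma^j$ is an algebra for $j\ge2$. Also $\|uv\|_k\le C\|u\|_k\|v\|_{k+1}$; for $k=1$ this uses $H^1\subset L^4$. Consequently, on the set $\|u\|_{k+1},\|v\|_{k+1}\le b$,
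$$
\|g(u,v)\|_{k+1}\le Cb^3,\qquad g\text{ is }Cb^2\text{-Lipschitz for }\|\cdot\|_k. \tag{7}
$$

Let $(u,v)_j=\operatorname{Re}\langle A^ju,v\rangle$. The operator $iA$ is skew for this real inner product. The failure of $iB_K$ to be skew is measured by the symmetric form
$$
q_j(u,v)=(-iB_Ku,v)_j+(u,-iB_Kv)_j=\operatorname{Im}\langle[A^j,B_K]u,v\rangle .
$$
Write $q(u)=q_k(u,u)$ and $J_\xi=(1+\frac{i\xi}2B_K)^{-1}$.

**Lemma 1.** *There is $c\in(0,1]$, independent of $K$, such that for $u,v\in V_K$, $j\in\{k,k+1\}$, $t\in\mathbb R$ and $|\xi|\le c$:*

*(a)* $|q_j(u,v)|\le C\|u\|_j\|v\|_j$;

*(b)* $\|(1+\frac i2(tA+\xi B_K))^{-1}u\|_j\le2\|u\|_j$;

*(c)* $|q(J_\xi u)-q(J_{-\xi}u)|\le C|\xi|\,\|u\|_k^2$.

*Proof.* (a) On $V_K$ the matrix $A^{-j/2}[A^j,B_K]A^{-j/2}$ is skew-Hermitian, so its norm equals its spectral radius. It is similar to $[A^j,B_K]A^{-j}$, whose norm is bounded by (H2).

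(b) By (a), if $c$ is small then
$$
\big((1+\tfrac i2(tA+\xi B_K))v,v\big)_j=\|v\|_j^2-\tfrac\xi4q_j(v,v)\ge\tfrac12\|v\|_j^2.
$$

(c) Put $v=J_\xi J_{-\xi}u$. Then $\|v\|_k\le4\|u\|_k$ and $J_{\pm\xi}u=v\mp\frac{i\xi}2B_Kv$. The terms quadratic in $B_Kv$ cancel in the difference, which leaves
$$
q(J_\xi u)-q(J_{-\xi}u)=2\xi\,q_k(v,-iB_Kv)=2\xi\operatorname{Re}\langle[A^k,B_K]v,B_Kv\rangle .
$$
Now apply (H3). ∎

**Proof of part 2 of the Theorem.** On the support of $g_L$ in $V_K\times V_K$, (6) lets us apply (7) with $b=C\sqrt{KL}$. There $\|g\|_k\le Cb^2\sqrt L$, and the cutoff has derivative $O(L^{-1/2})$. Since $KL\le K_0h^{-2/3}$, on $V_K\times V_K$ we obtain
$$
\|hg_L\|_{k+1}\le C,\qquad hg_L\text{ is }Ch^{1/3}\text{-Lipschitz for }\|\cdot\|_k. \tag{8}
$$
In terms of the midpoint $U=(u_n+u_{n+1})/2$, equation (2) reads
$$
U=\big(1+\tfrac i2(hA+\xi_nB_K)\big)^{-1}\big(u_n-\tfrac{ih}2Pg_L(u_n,2U-u_n)\big). \tag{9}
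$$
For $C_0\le c$ and small $h$, the right side is a contraction in $U$, by (8) and Lemma 1(b). Its fixed point is a measurable function of $(u_n,\xi_n)$. ∎

## 3. The local error

For adapted processes with paths in $C([0,T];\Sigma^s)$, Itô's product rule, applied for each $x$, shows that (1) is equivalent to the pathwise equation
$$
i\partial_t\big(e^{iW_tB}\phi\big)=e^{iW_tB}F(\phi),\qquad\phi(0)=\phi_0. \tag{10}
$$
We solve (10) in Section 5, independently of the scheme.

Fix $R\ge\|\phi_0\|_s$, and decrease $c$ so that $c\le C_0$. In this section and the next, the constants and the required smallness of $h$ may depend on $R$. The symbol $O_j(a)$ denotes an element of $\Sigma^j$ of norm at most $Ca$.

For a given step $n$, write
$$
\phi_n=\phi(t_n),\qquad \xi=\xi_n,\qquad w_t=W_t-W_{t_n},\qquad \eta=\eta_n=\sqrt h+\max_{t_n\le t\le t_{n+1}}|w_t|.
$$
The increment path $w$ is independent of $\mathcal F_{t_n}$, and $\mathbb E\eta^l=C_lh^{l/2}$. By (3),
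$$
K^{-p/2}\le Ch\le C\eta^2,\qquad hK\le C\eta. \tag{11}
$$
Call step $n$ *good* if $\eta\le c$ and $\|\phi(t)\|_s\le R$ on $[t_n,t_{n+1}]$.

The residual of the exact solution is
$$
\rho=\phi_{n+1}-\phi_n+i(hA+\xi B_K)\frac{\phi_n+\phi_{n+1}}2+ihg(\phi_n,\phi_{n+1}).
$$
Its leading part will be
$$
M=-\frac{i\xi^3}{12}B^3\phi_n-\Big(\int_{t_n}^{t_{n+1}}\big(w_t-\tfrac\xi2\big)\,dt\Big)[A,B]\phi_n+i\xi(B_K-B)\phi_n .
$$
This expression is odd in $w$. So by (H4) and (11), on the event $\|\phi_n\|_s\le R$,
$$
\mathbb E[M\mid\mathcal F_{t_n}]=0,\qquad M=O_{k+2}(\eta^3). \tag{12}
$$

**Lemma 2.** *On a good step, $\rho=M+O_k(\eta^4)$.*

*Proof.* For $t\in[t_n,t_{n+1}]$, integrating (10) gives
$$
\phi(t)=e^{-iw_tB}\phi_n-i\int_{t_n}^te^{-i(w_t-w_r)B}F(\phi(r))\,dr. \tag{13}
$$
Since $F(\phi(r))=O_{s-2}(1)$, (5) yields
$$
\phi(t)-\phi_n=O_{s-2}(\eta),\qquad \phi(t)-\phi_n=-iw_tB\phi_n+O_{s-4}(\eta^2). \tag{14}
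$$

Let $G(u,v)=\frac12A(u+v)+g(u,v)$. This is a continuous real-polynomial map from $\Sigma^{s-4}\times\Sigma^{s-4}$ to $\Sigma^{s-6}$. It is symmetric, and $G(u,u)=F(u)$. Put
$$
F_0=F(\phi_n),\qquad F_1=F'(\phi_n)(-iB\phi_n)=-iAB\phi_n-iB|\phi_n|^2\phi_n .
$$
By (14),
$$
F(\phi(t))=F_0+w_tF_1+O_{s-6}(\eta^2),\qquad G(\phi_n,\phi_{n+1})=F_0+\tfrac\xi2F_1+O_{s-6}(\eta^2). \tag{15}
$$

Set $\zeta=-i\xi B$. Using (13) at $t=t_{n+1}$, we write the residual as
$$
\begin{aligned}
\rho={}&\big[(1-\tfrac\zeta2)e^\zeta-(1+\tfrac\zeta2)\big]\phi_n\\
&-i\int_{t_n}^{t_{n+1}}\Big[(1-\tfrac\zeta2)e^{-i(\xi-w_t)B}F(\phi(t))-G(\phi_n,\phi_{n+1})\Big]dt\\
&+i\xi(B_K-B)\frac{\phi_n+\phi_{n+1}}2 .
\end{aligned}
$$
These three lines give the three terms of $M$. Recall that $s\ge k+8$.

By (5), the first line is $-\frac1{12}\zeta^3\phi_n+O_k(\eta^4)$.

In the second line, (5) lets us replace the operator acting on $F(\phi(t))$ by $1+i(w_t-\frac\xi2)B$, with error $O_k(\eta^2)$. By (15), the bracket is then
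$$
(w_t-\tfrac\xi2)(F_1+iBF_0)+O_k(\eta^2),\qquad\text{where}\quad F_1+iBF_0=-i[A,B]\phi_n .
$$
The remainder integrates to $O_k(h\eta^2)$, which is $O_k(\eta^4)$.

The third line differs from $i\xi(B_K-B)\phi_n$ by $\frac{i\xi}2(B_K-B)(\phi_{n+1}-\phi_n)$. By (H4) and (14) this is $O_k(\eta^2K^{-p/2})$, which is $O_k(\eta^4)$ by (11). ∎

## 4. Convergence: proof of part 3

Put $e_n=P\phi_n-u_n$, so that $e_0=0$. Let $\Omega_n$ be the event that, for every $l<n$, step $l$ is good and $\|e_l\|_{k+1}\le1$. These events decrease, and $\Omega_n\in\mathcal F_{t_n}$. On $\Omega_n$ we have $\|\phi_n\|_s\le R$.

Steps 1 and 2 below are pathwise estimates on $\Omega_{n+1}$, where (2) holds because $c\le C_0$. Write
$$
e=e_n,\qquad m=\tfrac12(e_n+e_{n+1}),\qquad z=\|e\|_k+\eta^2 .
$$

**Step 1: the error equation.** We have $\|u_n\|_{k+1}\le R+1$. By (8), (9) and Lemma 1(b), also $\|u_{n+1}\|_{k+1}\le C$. Since $L\to\infty$, the cutoff in (2) equals $1$ for small $h$.

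Subtract (2) from the identity defining $P\rho$. Lemma 2, the Lipschitz bound (7), and the bound $(1-P)\phi(t)=O_k(h)$ from (6) and (11) give
$$
2(m-e)=-i(hA+\xi B_K)m+PM+D,\qquad \|D\|_k\le C\eta^4+Ch(\|e\|_k+\|m\|_k). \tag{16}
$$
By Lemma 1(b), $\|m\|_k\le2\|e\|_k+\|M\|_k+\|D\|_k$. For small $h$ it follows that
$$
m=O_k(z),\qquad D=O_k(\eta^2z).
$$
Also $M=O_k(\eta z)$, and $hAm=O_k(\eta z)$ by (6) and (11). So (16) implies
$$
m-e=-\tfrac{i\xi}2B_Km+O_k(\eta z),\qquad\text{and hence}\qquad m=J_\xi e+O_k(\eta z). \tag{17}
$$

**Step 2: the energy identity.** Pairing (16) with $2m$ gives
$$
\|e_{n+1}\|_k^2-\|e_n\|_k^2=\xi\,q(m)+2(m,M)_k+O(\eta^2z^2).
$$
By (17) and Lemma 1,
$$
\xi\,q(m)=\xi\,q(J_\xi e)+O(\eta^2z^2)=\tfrac\xi2\big(q(J_\xi e)+q(J_{-\xi}e)\big)+O(\eta^2z^2).
$$
Next, Lemma 1(a), (H1) and (12) give
$$
(-iB_Km,M)_k=q_k(m,PM)+(m,iB_KM)_k=O(\eta^3z).
$$
So by (17), $(m-e,M)_k=O(\eta^4z)$, which is $O(\eta^2z^2)$. Altogether, on $\Omega_{n+1}$,
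$$
\|e_{n+1}\|_k^2\le\|e_n\|_k^2+Z+C\eta^2z^2, \tag{18}
$$
where
$$
Z=\mathbf 1_{\{|\xi|\le c\}}\,\tfrac\xi2\big(q(J_\xi e)+q(J_{-\xi}e)\big)+2(e,M)_k .
$$

**Step 3: a supermartingale.** On the larger event $\Omega_n$, Lemma 1 and (12) give $|Z|\le C\eta z\|e\|_k$. By Young's inequality we can therefore enlarge the constant in (18) so that its right side is nonnegative on all of $\Omega_n$. Then $X_n=\mathbf 1_{\Omega_n}\|e_n\|_k^2$ satisfies
$$
X_{n+1}\le X_n+\mathbf 1_{\Omega_n}(Z+C\eta^2z^2)\qquad\text{almost surely}.
$$
By induction on $n$, all these terms are integrable.

The first term of $Z$ is odd in $\xi$, and the second is centred by (12). So $\mathbf 1_{\Omega_n}Z$ has conditional mean zero, and
$$
\mathbb E[X_{n+1}\mid\mathcal F_{t_n}]\le X_n+Ch(X_n+h^2).
$$
Thus $(1+Ch)^{-n}(X_n+h^2)$ is a nonnegative supermartingale with initial value $h^2$. The maximal inequality for nonnegative supermartingales gives
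$$
\mathbb P\Big(\max_{n\le N}X_n\ge\lambda^2h^2\Big)\le e^{CT}\lambda^{-2}. \tag{19}
$$

**Step 4: conclusion.** Fix $\lambda$, and suppose that all steps are good and that $\max_nX_n<\lambda^2h^2$. If $\Omega_n$ occurs, then $\|e_n\|_k<\lambda h$. By (6), $\|e_n\|_{k+1}\le C\sqrt K\,\lambda h\le1$ for small $h$, so $\Omega_{n+1}$ occurs too. By induction, $\|e_n\|_k<\lambda h$ for all $n\le N$.

Since $(1-P)\phi_n=O_k(h)$, this gives $\max_n\|u_n-\phi_n\|_k<2\lambda h$ when $\lambda$ is large.

Finally, $\mathbb P(\max_n\eta_n>c)\le Nc^{-4}\,\mathbb E\eta^4=O(h)$. Together with (19), for large $\lambda$,
$$
\limsup_{h\to0}\mathbb P\Big(\max_{n\le N}\|u_n-\phi_n\|_k\ge2\lambda h\Big)\le e^{CT}\lambda^{-2}+\mathbb P\Big(\sup_{t\le T}\|\phi(t)\|_s>R\Big).
$$
Let $\lambda\to\infty$ and then $R\to\infty$. This proves (4). ∎

## 5. The exact solution: proof of part 1

We solve (10) for an arbitrary continuous path with $|W|\le\Lambda$. In this section constants may depend on $\Lambda$.

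Given an initial time $\tau$, the system
$$
\gamma'=-1-4\mu^2,\qquad a'=4\mu a,\qquad \mu:=\gamma-W,\qquad\gamma(\tau)=0,\quad a(\tau)=1
$$
has a $C^1$ solution with $|\gamma|\le1$ and $\frac12\le a\le2$ on $I=[\tau,\tau+\delta]\cap[0,T]$. Here $\delta>0$ depends only on $\Lambda$. The substitution
$$
\phi(t,x)=a^{-d/2}e^{i\mu|x|^2}v(t,y),\qquad y=x/a,
$$
is an isomorphism of $C(I;\Sigma^s)$. With $\mathcal D=y\cdot\nabla_y+d/2$, it turns (10) into
$$
i\partial_tv-\gamma'|x|^2v-i\frac{a'}a\mathcal Dv=-a^{-2}\Delta v+(1+4\mu^2)|x|^2v-4i\mu\mathcal Dv+a^{-d}|v|^2v .
$$
By the choice of $\gamma$ and $a$, this is
$$
i\partial_tv=-a^{-2}\Delta v+a^{-d}|v|^2v. \tag{20}
$$

The linear propagator $\exp(i\Delta\int_r^ta^{-2})$ is bounded on the algebra $\Sigma^s$. Picard iteration therefore gives a unique solution of (20), which continues as long as $\|v\|_s$ stays bounded. We bound this norm in three steps.

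*The $L^4$ norm.* The energy $E=\|\nabla v\|_{L^2}^2+\frac12a^{2-d}\|v\|_{L^4}^4$ satisfies
$$
E'=\tfrac12(a^{2-d})'\|v\|_{L^4}^4\le CE .
$$
So $\|v\|_{L^4}$ is bounded.

*The $L^\infty$ norm.* The free dispersive estimate $\|e^{it\Delta}\|_{L^{4/3}\to L^4}\le C|t|^{-d/4}$, the embedding $H^2\subset W^{1,4}$, and Duhamel's formula give
$$
\|v(t)\|_{W^{1,4}}\le C\|v(\tau)\|_{H^2}+C\int_\tau^t(t-r)^{-d/4}\|v(r)\|_{L^4}^2\|v(r)\|_{W^{1,4}}\,dr .
$$
Since $d/4<1$, Gronwall's lemma for weakly singular kernels bounds $v$ in $W^{1,4}\subset L^\infty$.

*The $\Sigma^s$ norm.* Moser's inequality gives
$$
\|v(t)\|_s\le C\|v(\tau)\|_s+C\int_\tau^t\|v(r)\|_{L^\infty}^2\|v(r)\|_s\,dr ,
$$
and Gronwall's lemma bounds $\|v\|_s$.

So the solution exists and is unique on $I$, and finitely many such intervals cover $[0,T]$. All the bounds depend only on $\Lambda$, $T$ and $\|\phi_0\|_s$. On the event $\sup_{[0,t]}|W|\le\Lambda$, the value $\phi(t)$ is therefore obtained by finitely many Picard constructions that involve only $W|_{[0,t]}$. As $\Lambda$ is arbitrary, $\phi$ is adapted. ∎
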